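\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\seq}[1]{\{#1\}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Optimal finitary convergence for martingales]{Optimal finitary convergence for martingales: Oscillations, fluctuations and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neri and Powell proved a finitary form of Doob's convergence theorem: if a martingale is bounded by $K$ in $L_1$, then an interval on which it is $\varepsilon$-stable with probability $>1-\lambda$ can be found in $O((K/\lambda\varepsilon)^2)$ attempts. We show that $\lceil\pi(K/\lambda\varepsilon)^2\rceil$ iterations of the search suffice, and that for all values of the parameters this is optimal up to an additive constant of three. The bound holds for all quasimartingales with their natural norm, and so for sub- and supermartingales. We also find the optimal exponent and constant for $L_p$-bounded martingales for every $1\le p\le\infty$, and the best constants in the weak-type inequality for the number of $\varepsilon$-fluctuations for $1\le p\le2$. The proofs replace crossing inequalities by an inequality for finite sequences of real numbers.
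\end{abstract}

\maketitle

\section{Introduction}

An $L_1$-bound forces a martingale to converge, but says nothing about when the convergence sets in. What it does control is the number of successive time intervals on which the process is still likely to move. Bounds of this kind are a typical product of proof mining \cite{Koh}, and for martingales they were obtained by Neri and Powell \cite{NP}. The purpose of this paper is to determine the best such bound.

\subsection{Background: Finitary martingale convergence}

We write $[a;b]:=\{a,\ldots,b\}$, and for a real-valued process $X=\seq{X_n}$ we put
\[
\osc_{[a;b]}X:=\max_{i,j\in[a;b]}|X_i-X_j|.
\]
Throughout, $K,\varepsilon>0$ and $\lambda\in(0,1)$. We call $[a;b]$ \emph{unstable} if $\PP(\osc_{[a;b]}X\ge\varepsilon)\ge\lambda$, and \emph{stable} otherwise. Let $\mathcal N_X(\lambda,\varepsilon)$ be the supremum of those $N$ for which there are unstable intervals $[a_k;b_k]$ with $a_0<b_0\le a_1<\ldots\le a_{N-1}<b_{N-1}$. An upper bound for $\mathcal N_X$ is what \cite{NP} calls a \emph{learnable rate of uniform convergence}.

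Such a bound yields a rate of metastability. Given $g:\NN\to\NN$, let $\tilde g(n):=n+g(n)$. If $\mathcal N_X(\lambda,\varepsilon)\le e$ with $e\in\NN$, then one of the intervals $[\tilde g^{(i)}(0);\tilde g^{(i+1)}(0)]$, $i\le e$, is stable, and so
\begin{equation}\label{eq:meta}
\exists n\le\tilde g^{(e)}(0)\quad \PP\big(\forall i,j\in[n;n+g(n)]\ |X_i-X_j|<\varepsilon\big)>1-\lambda .
\end{equation}

\begin{theorem}[Neri and Powell {\cite[Theorems 1.2 and 7.4]{NP}}]\label{thm:NP}
If $X$ is a sub- or supermartingale with $\sup_n\EE|X_n|<K$, where $K\ge1$ and $\varepsilon<1$, then \eqref{eq:meta} holds with $e=\lceil c(K/\lambda\varepsilon)^2\rceil$ for a universal constant $c$.
\end{theorem}

They show that the order of this bound is correct. Their proof gives $c\le2^{11}\cdot3^2\cdot220\approx4\cdot10^6$, and for nonnegative supermartingales $c\le200$ is obtained in \cite{NP2}. For nonnegative submartingales bounded by $K$ in $L_p$, they obtain the rate $220K^2\lambda^{-1}\varepsilon^{-2}(2/\lambda)^{1/p}$ \cite[Theorem 7.2]{NP}.

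\subsection{Main contributions}

For an integrable process adapted to a filtration $\seq{\mathcal F_n}$, put $D_i:=\EE[X_{i+1}-X_i\mid\mathcal F_i]$ and
\[
\norm X_*:=\sup_n\Big(\EE|X_n|+\sum_{i<n}\EE|D_i|\Big).
\]
This is the mean variation norm of a quasimartingale \cite{Rao}. For martingales and nonnegative supermartingales it equals $\sup_n\EE|X_n|$. For submartingales it equals $2\sup_n\EE X_n^+-\EE X_0$, so it is finite exactly under Doob's hypothesis, and symmetrically for supermartingales.

\begin{theorem}[Optimal finitary martingale convergence]\label{thm:main}
Suppose that $\norm X_*<K$, or that $X\ge0$ and $\EE X_0+\sum_i\EE D_i^+<K$. Then
\[
\mathcal N_X(\lambda,\varepsilon)\le e:=\Big\lceil\pi\Big(\frac K{\lambda\varepsilon}\Big)^2\Big\rceil,
\]
and so \eqref{eq:meta} holds for every $g$. Whatever $K,\lambda,\varepsilon$ are, neither conclusion remains true with an integer smaller than $e-3$ in place of $e$, even for martingales.
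\end{theorem}

Thus Theorem \ref{thm:NP} holds with $c=\pi$ for martingales and for nonnegative sub- and supermartingales, and we show that $\pi$ is the best constant for each of these classes. There is a similar result on the whole $L_p$ scale. For $1\le p\le2$ let
\[
\gamma_p:=\frac{\Gamma((p+1)/2)}{\sqrt\pi},\qquad c_p:=\gamma_p^{-2/p}.
\]
Here $\gamma_p$ is the $p$th absolute moment of a centred Gaussian of variance $1/2$, so that $c_1=\pi$ and $c_2=2$.

\begin{theorem}[Optimal rates in $L_p$]\label{thm:Lp}
Let $1\le p\le\infty$ and $q:=\min\{p,2\}$. If $X$ is a martingale or a nonnegative submartingale with $\sup_n\norm{X_n}_p<K$, then
\[
\mathcal N_X(\lambda,\varepsilon)\le\Big\lceil\frac{c_qK^2}{\lambda^{2/q}\varepsilon^2}\Big\rceil .
\]
For $p\le2$ this is optimal up to an additive constant of three. For $p>2$ it is optimal up to a factor that tends to $1$ as $\lambda,\varepsilon\to0$.
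\end{theorem}

For every $1<p<\infty$, this improves the power of $\lambda$ in \cite[Theorem 7.2]{NP} as well as the constant.

For fluctuations we obtain an exact answer. Let $J_\varepsilon\seq{X_n}$ be the supremum of those $k$ for which there are $i_1<j_1\le\ldots\le i_k<j_k$ with $|X_{i_l}-X_{j_l}|\ge\varepsilon$ for all $l$. Let $\xi$ have density $|u|$ on $[-1,1]$, and let $S_N$ be the sum of $N$ independent copies of $\xi$.

\begin{theorem}[Sharp fluctuation inequality]\label{thm:fluc}
If $1\le p\le2$ and $X$ is a martingale or a nonnegative submartingale, then for all $N\ge1$
\[
\PP\big(J_\varepsilon\seq{X_n}\ge N\big)\le\frac{\sup_n\EE|X_n|^p}{\varepsilon^p\,\EE|S_N|^p}.
\]
The constant $1/\EE|S_N|^p$ is best possible for every $N$ and $p$, and it satisfies $\EE|S_N|^p\ge\gamma_p(N-1)^{p/2}$.
\end{theorem}

One case is not settled. If a signed sub- or supermartingale is measured by $\sup_n\EE|X_n|$ rather than by $\norm X_*$, then Theorem \ref{thm:main} gives $c=9\pi$ in Theorem \ref{thm:NP}. We prove that with this normalisation $c=\pi$ is false, and indeed that $c\ge2\pi$ is necessary, but we do not determine the best value.

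\subsection{Related work}

The proofs in \cite{NP} develop an upcrossing argument of Avigad, Gerhardy and Towsner \cite{AGT}. They have since been extended to the Robbins--Siegmund theorem \cite{NP2} and to approximate supermartingales \cite{NPP}. Up to a constant, the martingale case of Theorem \ref{thm:fluc} is known: see Chashka \cite{Cha} and Kachurovskii \cite{Kac}, and also \cite{PX,MSZ} on jump inequalities. Powell has given a general passage from fluctuation bounds to uniform learnable rates, recorded in \cite{Ner}. It costs a factor of order $1/\lambda$, so it does not lead from Theorem \ref{thm:fluc} to Theorem \ref{thm:main}.

Our argument is an instance of Burkholder's method of special functions \cite{Ose}, in the pathwise form of \cite{ABPST}. Sharp weak-type inequalities for the square function go back to Bollob\'as \cite{Bol} and Cox \cite{Cox}. The variable $\xi$ is the position of a Brownian motion at the time its range reaches $1$. That stopping time is classical \cite{Imh}, and the range of a martingale was studied through optimal stopping by Dubins, Gilat and Meilijson \cite{DGM}. The comparison of moments through characteristic functions in Section \ref{sec:test} follows the pattern of Haagerup's work on Khintchine's inequality \cite{Haa}.

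\subsection{Organisation}

Section \ref{sec:one} treats a single interval of a real sequence, and Section \ref{sec:test} constructs the test functions that allow this result to be iterated. Section \ref{sec:path} carries out the iteration. The upper bounds follow in Section \ref{sec:app} by taking expectations, and the matching examples are given in Section \ref{sec:opt}. Section \ref{sec:future} lists what remains open.

\section{Oscillations of sequences of real numbers}\label{sec:one}

For $0<r\le1$ define
\[
T_rf(x):=\EE f(x+r\xi),\qquad T:=T_1,\qquad Uf(x):=\frac12\int_{-1}^1f(x+u)\,du .
\]
These operators commute and preserve convexity and evenness. Since $|u|+\int_{|u|}^1|u|r^{-2}\,dr=1$ for $0<|u|\le1$, we have
\begin{equation}\label{eq:mix}
U=\frac12T_1+\frac12\int_0^1T_r\,dr .
\end{equation}
For convex $f$, the function $T_rf$ is at least $f$ and is nondecreasing in $r$. Hence $f\le Uf\le Tf$. We write $f'$ for the mean of the two one-sided derivatives, and $\Delta x_i:=x_{i+1}-x_i$.

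\begin{lemma}\label{lem:one}
Let $f:\RR\to\RR$ be convex and $0<r\le1$. For all reals $x_a,\ldots,x_b$ we have
\[
T_rf(x_a)+\sum_{i=a}^{b-1}H_i\Delta x_i\le
\begin{cases}f(x_b)&\text{if }\osc_{[a;b]}x\ge r,\\ T_rf(x_b)&\text{otherwise.}\end{cases}
\]
Here $H_i$ is a Borel function of $r,x_a,\ldots,x_i$ alone. It has the form $\int f'\,d\kappa_i$, where $\kappa_i$ is a probability measure on $[x_i-1,x_i+1]$ that is symmetric about a point of the convex hull of $x_a,\ldots,x_i$.
\end{lemma}

\begin{proof}
Replacing $x_i$ by $x_i/r$ and $f$ by $f(r\,\cdot)$, we may assume $r=1$. For $y\in\RR$ and $m\le M\le m+1$ define
\begin{align*}
\Phi(y,m,M):={}&(y-m)f(m+1)+(M-y)f(M-1)\\
&+\int_M^{m+1}\big[(z-y)f(z)+(y-z+1)f(z-1)\big]\,dz .
\end{align*}
(To motivate this, think of a Brownian motion now at $y$ with past range $[m,M]$, and take the expectation of $f$ when its range reaches $1$.) We need four properties.

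(a) A change of variables gives $\Phi(y,y,y)=Tf(y)$.

(b) $\Phi$ is locally Lipschitz, and for almost every $M$, respectively $m$,
\begin{align*}
\partial_M\Phi&=(y-M)\big[f(M)-f(M-1)-f'(M-1)\big],\\
\partial_m\Phi&=(y-m)\big[f'(m+1)-f(m+1)+f(m)\big].
\end{align*}
Both brackets are nonnegative by convexity. So $\Phi$ does not decrease when $m$ or $M$ is moved towards $y$.

(c) $\Phi(\cdot,m,m+1)$ is the affine function that agrees with $f$ at $m$ and $m+1$. It is therefore at most $f$ outside $(m,m+1)$.

(d) $\Phi$ is affine in $y$, with slope
\[
f(m+1)-f(M-1)-\int_M^{m+1}\big(f(z)-f(z-1)\big)\,dz=\int f'(u)\kappa(u)\,du,
\]
where $\kappa(u):=1_{[M-1,m+1]}(u)-\big|[u,u+1]\cap[M,m+1]\big|$. This $\kappa$ is a probability density on $[M-1,m+1]$, symmetric about $(m+M)/2$.

Let $m_i$ and $M_i$ be the minimum and maximum of $x_a,\ldots,x_i$. If $M_i-m_i<1$, let $V_i:=\Phi(x_i,m_i,M_i)$ and let $H_i$ be the slope in (d). Otherwise let $V_i:=f(x_i)$ and $H_i:=f'(x_i)$. We claim that
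\begin{equation}\label{eq:step}
V_i+H_i\Delta x_i\le V_{i+1}.
\end{equation}
If $M_i-m_i\ge1$, this is convexity. Otherwise the left side equals $\Phi(x_{i+1},m_i,M_i)$, and there are three cases.
\begin{itemize}
\item If $x_{i+1}\in[m_i,M_i]$, then equality holds.
\item If $x_{i+1}>M_i$, use (b) to raise $M_i$ to $\min\{x_{i+1},m_i+1\}$. If $x_{i+1}<m_i+1$ the result is $V_{i+1}$, and otherwise it is at most $f(x_{i+1})=V_{i+1}$ by (c).
\item If $x_{i+1}<m_i$, lower $m_i$ to $\max\{x_{i+1},M_i-1\}$ and argue in the same way.
\end{itemize}
Now sum \eqref{eq:step}. We have $V_a=Tf(x_a)$ by (a). If $M_b-m_b\ge1$ then $V_b=f(x_b)$. Otherwise $V_b\le\Phi(x_b,x_b,x_b)=Tf(x_b)$ by (b) and (a).
\end{proof}

\section{Test functions}\label{sec:test}

By Lemma \ref{lem:one}, an interval without oscillation incurs an error of at most $\sup(Tf-f)$. To obtain the right dependence on $\lambda$, we need this supremum to be attained at the origin. As the density of $\xi$ is not unimodal, this can fail for the iterates of $T$ applied to $|x|^p$, and so we smooth three times with $U$ first. Fix $1\le p\le2$ and define
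\[
f_0(x):=|x|^p,\qquad f_j:=\begin{cases}Uf_{j-1}&\text{if }1\le j\le3,\\Tf_{j-1}&\text{if }j\ge4,\end{cases}\qquad w_j:=f_j(0)-f_{j-1}(0)\ge0 .
\]

\begin{proposition}\label{prop:test}
\begin{enumerate}[(i)]
\item For $j\le3$ and $0<r\le1$, the function $T_rf_j-f_j$ is largest at $0$.
\item For $j\ge4$, the function $Tf_j-f_j$ is largest at $0$.
\item For $N\ge1$, we have $w_1+\ldots+w_N=f_N(0)\ge\gamma_p(N-1)^{p/2}$.
\end{enumerate}
\end{proposition}

\subsection{Characteristic functions}

The characteristic functions of $\xi$ and of the uniform law on $[-1,1]$ are
\[
\chi(s)=\frac{2(s\sin s+\cos s-1)}{s^2},\qquad\sigma(s)=\frac{\sin s}s .
\]
We work with $s\ge0$. Put $Q_1:=\{s\le\pi\mid\chi(s)<0\}$, $Q_2:=(\pi,\infty)$ and $Q:=Q_1\cup Q_2$.

\begin{lemma}\label{lem:char}
\begin{enumerate}[(a)]
\item On $[0,1]$ we have $\chi\ge\frac34$, $\sigma^3\ge0.595$ and $1-\chi\ge\frac{17}{72}s^2$.
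\item Off $Q$ we have $0\le\chi\le e^{-s^2/4}$. On $[0,\pi]$ we have $0\le\sigma\le e^{-s^2/6-s^4/180}$.
\item $Q\subseteq[2.3,\infty)$, and $|\chi|\le\frac34$ on $Q$.
\item $\int_{Q_1}\sigma^3|\chi|^k\le0.0016\,(\frac34)^k$ for $k\ge1$, and $\int_{Q_2}|\sigma|^3|\chi|^k\le0.0216\,(\frac34)^k$ for $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\chi(s)=2\int_0^1u\cos(su)\,du$, the function $\chi$ decreases on $[0,\pi]$ and $|\chi'|\le\frac23$. The Taylor bounds for the cosine give $\chi\ge1-s^2/4$ and
\[
1-\frac{s^2}4+\frac{s^4}{72}-\frac{s^6}{2880}\le\chi(s)\le1-\frac{s^2}4+\frac{s^4}{72}.
\]
Together with $\sin^31>0.595$ this proves (a). It also shows that $\chi(2.3)>0>\chi(2.5)$. Hence $Q\subseteq[2.3,\infty)$, and $s<2.5$ off $Q$.

For $v=s^2/4\le\frac53$ we have $\chi\le1-v+\frac29v^2\le1-v+\frac12v^2-\frac16v^3\le e^{-v}$, which is the first part of (b). The second part holds because the Taylor series $\log\sigma=-s^2/6-s^4/180-\ldots$ has only negative terms.

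We have $\chi(\pi)=-4/\pi^2$, so $|\chi|\le4/\pi^2+\frac23(3.6-\pi)<\frac34$ on $Q\cap[0,3.6]$. For $s\ge3.6$ we have $|\chi|\le2(\sqrt{s^2+1}+1)/s^2<\frac34$. This proves (c).

On $Q_1$ we have $|\chi|\le\frac23(s-2.3)$ and $\sigma\le(\pi-s)/2.3$, so
\[
\int_{Q_1}\sigma^3|\chi|\le\frac2{3\cdot2.3^3}\cdot\frac{(\pi-2.3)^5}{20}<0.0012 .
\]
If $t$ is the midpoint of $[n\pi,(n+1)\pi]$ with $n\ge1$, then on $[0,\pi/2]$ the function $\cos^3v$ decreases while $(t+v)^{-3}+(t-v)^{-3}$ increases. Chebyshev's integral inequality therefore gives
\[
\int_{Q_2}|\sigma|^3\le\frac4{3\pi}\int_\pi^\infty s^{-3}\,ds=\frac2{3\pi^3}<0.0216 .
\]
Now (d) follows from (c).
\end{proof}

\subsection{Proof of Proposition \ref{prop:test}}

(i) For $u>0$, the even function
\begin{equation}\label{eq:second}
x\mapsto|x+u|^p+|x-u|^p-2|x|^p
\end{equation}
is nonincreasing on $[0,\infty)$. Indeed, its derivative is $\rho(x+u)+\rho(x-u)-2\rho(x)$, where $\rho:=f_0'$ is odd, and is concave and hence subadditive on $[0,\infty)$. For $x\ge u$ the derivative is nonpositive by concavity. For $0<x<u$ we use $\rho(u+x)-\rho(u-x)\le\rho(2x)\le2\rho(x)$.

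It follows that $T_rf_0-f_0$ is even and nonincreasing on $[0,\infty)$. This property is preserved by $U$, because $(Uh)'(x)=\frac12(h(x+1)-h(x-1))$. Since $T_rf_j-f_j=U^j(T_rf_0-f_0)$ for $j\le3$, part (i) follows.

If $p=2$, then $Tf_j-f_j$ is constant, and $f_N(0)$ is a variance equal to $\frac13$, $\frac23$ or $(N-1)/2$ according as $N=1$, $N=2$ or $N\ge3$. So (ii) and (iii) hold in this case. From now on let $p<2$. For a constant $C_p>0$ we then have
\begin{equation}\label{eq:fourier}
|x|^p=C_p\int_0^\infty(1-\cos sx)\,s^{-1-p}\,ds .
\end{equation}
We shall use that $s^{-1-p}\ge s^{-2}$ on $[0,1]$, and that $s^{-1-p}\le s^{-2}$ on $Q$.

(ii) Let $j=k+3$ with $k\ge1$, and let $h:=Tf_j-f_j$. By \eqref{eq:fourier},
\[
h(0)-h(x)=C_p\int_0^\infty\sigma^3\chi^k(1-\chi)(1-\cos sx)\,s^{-1-p}\,ds .
\]
The integrand is nonnegative off $Q$. Put $\mu:=(\frac34)^k\min\{x^2,1\}$. We have $1-\sigma(x)\ge\frac{19}{120}\min\{x^2,1\}$, by Taylor's formula for $|x|\le1$ and by $\sigma(x)\le\sigma(1)$ otherwise. So by Lemma \ref{lem:char}(a), the integral over $[0,1]$ is at least
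\[
0.14\,(\tfrac34)^k\int_0^1(1-\cos sx)\,ds=0.14\,(\tfrac34)^k\big(1-\sigma(x)\big)\ge0.022\,\mu .
\]
On $Q$ we have $1-\chi\le\frac74$ and $(1-\cos sx)s^{-2}\le\frac12\min\{x^2,1\}$. So by Lemma \ref{lem:char}(d), the integral over $Q$ has absolute value at most $\frac78\cdot0.0232\,\mu\le0.021\,\mu$. Hence $h(0)\ge h(x)$.

(iii) The case $N=1$ is trivial. For $N=k+3$ with $k\ge0$, we apply \eqref{eq:fourier} also to a Gaussian of variance $(N-1)/2$ and obtain
\[
f_N(0)-\gamma_p(N-1)^{p/2}=C_p\int_0^\infty\big(e^{-(k+2)s^2/4}-\sigma^3\chi^k\big)\,s^{-1-p}\,ds .
\]
Off $Q$, the bracket is at least $\sigma^3\chi^k(e^{s^4/60}-1)\ge\sigma^3\chi^ks^4/60\ge0$ by Lemma \ref{lem:char}(b). So the interval $[0,1]$ contributes at least $\frac{0.595}{180}(\frac34)^k\ge0.0033\,(\frac34)^k$. For $k\ge1$, the set $Q$ contributes at least
\[
-\Big(\frac{0.0016}{2.3^2}+\frac{0.0216}{\pi^2}\Big)(\tfrac34)^k\ge-0.0025\,(\tfrac34)^k .
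\]
The same bound holds for $k=0$, since the bracket is then nonnegative on $Q_1$. Thus the integral is positive.

For $N=2$, the bracket is replaced by $e^{-s^2/4}-\sigma^2$. This is nonnegative on $[0,\pi]$ and at least $e^{-1/3}s^2/12$ on $[0,1]$. The integral is therefore at least $e^{-1/3}/12-\int_\pi^\infty s^{-4}\,ds>0$. \qed

\section{From one interval to many}\label{sec:path}

We keep $1\le p\le2$ and $N\ge1$ fixed.

\begin{definition}
Coefficients $H_0,H_1,\ldots$ are \emph{admissible} if each $H_i$ is a Borel function of $x_0,\ldots,x_i$ with $|H_i|\le p(|x_i|+N)^{p-1}$, and $H_i\ge0$ whenever $x_0,\ldots,x_i\ge0$.
\end{definition}

Suppose that $f(x)=\EE|x+\eta|^p$, where $\eta$ is symmetric and $|\eta|\le N-1$. Then $f'$ is odd and nondecreasing, and $|f'(u)|\le p(|u|+N-1)^{p-1}$. So the coefficients of Lemma \ref{lem:one} are admissible for such $f$, as are their averages over $r$.

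\begin{theorem}\label{thm:path}
\begin{enumerate}[(i)]
\item Given $0=t_0<t_1<\ldots<t_N=n$, there are admissible coefficients such that every real sequence satisfies
\[
\sum_{k=1}^Nw_{N-k+1}\,1\big[\osc_{[t_{k-1};t_k]}x\ge1\big]\le|x_n|^p-\sum_{i<n}H_i\Delta x_i .
\]
\item There are admissible coefficients such that every real sequence satisfies, for all $n$,
\[
\EE|S_N|^p\cdot1\big[J_1\seq{x_0,\ldots,x_n}\ge N\big]\le|x_n|^p-\sum_{i<n}H_i\Delta x_i .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $k$, put $j:=N-k+1$, and let $I_k$ be the $k$th indicator. Take $r=1$ if $j\ge4$, and any $r\in(0,1]$ if $j\le3$. Lemma \ref{lem:one} and Proposition \ref{prop:test}(i),(ii) give
\[
T_rf_{j-1}(x_{t_{k-1}})+\sum_{i=t_{k-1}}^{t_k-1}H_i\Delta x_i\le f_{j-1}(x_{t_k})+\big(T_rf_{j-1}(0)-f_{j-1}(0)\big)(1-I_k).
\]
If $j\le3$, we average this over $r$ as in \eqref{eq:mix}. In either case we obtain admissible coefficients with
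\[
f_j(x_{t_{k-1}})+\sum_{i=t_{k-1}}^{t_k-1}H_i\Delta x_i\le f_{j-1}(x_{t_k})+w_j(1-I_k).
\]
Summing over $k$ yields
\[
f_N(x_0)+\sum_{i<n}H_i\Delta x_i\le|x_n|^p+f_N(0)-\sum_{k=1}^Nw_{N-k+1}I_k .
\]
Since $f_N$ is even and convex, $f_N(x_0)\ge f_N(0)$, and (i) follows.

(ii) Let $F_j:=T^jf_0$, so that $F_0\le F_1\le\ldots$ and $F_N(0)=\EE|S_N|^p$. The function \eqref{eq:second} is largest at $0$ and $S_N$ is symmetric, so $F_N(x)\le|x|^p+F_N(0)$.

Let $t_0:=0$, and let $t_k$ be the least $t>t_{k-1}$ with $\osc_{[t_{k-1};t]}x\ge1$, or $\infty$ if there is none. By induction on $k$, we have $J_1\seq{x_0,\ldots,x_n}\ge k$ exactly when $t_k\le n$. For $t_{k-1}\le i<t_k$ with $k\le N$, take $H_i$ from Lemma \ref{lem:one} with $f=F_{N-k}$, $r=1$ and $a=t_{k-1}$. For $i\ge t_N$, take $H_i:=f_0'(x_i)$. These coefficients are admissible, because $x_0,\ldots,x_i$ determine which case applies.

Let $l\le N$ be the largest index with $t_l\le n$. We apply Lemma \ref{lem:one} on each $[t_{k-1};t_k]$ with $k\le l$. On $[t_l;n]$ we apply its second alternative if $l<N$, and the convexity of $f_0$ if $l=N$. This gives
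\[
F_N(0)+\sum_{i<n}H_i\Delta x_i\le F_N(x_0)+\sum_{i<n}H_i\Delta x_i\le F_{N-l}(x_n).
\]
The right side equals $|x_n|^p$ if $l=N$, and is at most $|x_n|^p+F_N(0)$ otherwise.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Martingale convergence}

All of our upper bounds are instances of the following result.

\begin{theorem}\label{thm:general}
Let $X$ be adapted and integrable, and suppose that $\Lambda<\infty$ is given by one of the following:
\begin{enumerate}[(a)]
\item $p=1$ and $\Lambda=\norm X_*$;
\item $p=1$, $X\ge0$ and $\Lambda=\EE X_0+\sum_i\EE D_i^+$;
\item $1\le p\le2$, $X$ is a martingale or a nonnegative submartingale, and $\Lambda=\sup_n\EE|X_n|^p$.
\end{enumerate}
Then for all $a_0<b_0\le\ldots\le a_{N-1}<b_{N-1}$ we have
\begin{equation}\label{eq:weighted}
\sum_{k=0}^{N-1}w_{N-k}\,\PP\big(\osc_{[a_k;b_k]}X\ge\varepsilon\big)\le\frac\Lambda{\varepsilon^p},
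\end{equation}
and moreover $\EE|S_N|^p\cdot\PP(J_\varepsilon\seq{X_n}\ge N)\le\Lambda/\varepsilon^p$.
\end{theorem}

\begin{proof}
By scaling we may assume $\varepsilon=1$. Take admissible coefficients, evaluated along $X$. Each $H_i\Delta X_i$ is integrable, by H\"older's inequality if $p>1$, and has expectation $\EE[H_iD_i]$. We claim that
\[
\EE|X_n|^p-\sum_{i<n}\EE[H_iD_i]\le\Lambda .
\]
In case (a), this holds because $|H_i|\le1$. In case (b), we have $0\le H_i\le1$, and the left side equals $\EE X_0+\sum_{i<n}\EE[(1-H_i)D_i]$. In case (c), we have $H_iD_i\ge0$.

Now take expectations in Theorem \ref{thm:path}. In part (i) choose $t_{k+1}:=b_k$, so that $[a_k;b_k]\subseteq[t_k;t_{k+1}]$. In part (ii) let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main}--\ref{thm:fluc}]
Let $p\le2$ and $\Lambda<K^p$, and suppose that there are $N$ successive unstable intervals. By \eqref{eq:weighted} and Proposition \ref{prop:test}(iii),
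\[
\lambda\gamma_p(N-1)^{p/2}<(K/\varepsilon)^p .
\]
So $N-1<c_pK^2\lambda^{-2/p}\varepsilon^{-2}$. This gives the bounds in Theorems \ref{thm:main} and \ref{thm:Lp} for $p\le2$. For $p>2$ we use $\norm{X_n}_2\le\norm{X_n}_p$.

The inequality of Theorem \ref{thm:fluc} is part of Theorem \ref{thm:general}. Finally, since $Uf\le Tf$ for convex $f$, we have $\EE|S_N|^p\ge f_N(0)\ge\gamma_p(N-1)^{p/2}$.
\end{proof}

\begin{corollary}\label{cor:nine}
Theorem \ref{thm:NP} holds for all $K,\varepsilon>0$ with $c=9\pi$. For martingales, and for nonnegative sub- and supermartingales, it holds with $c=\pi$.
\end{corollary}

\begin{proof}
A submartingale satisfies $\norm X_*=2\sup_n\EE X_n^+-\EE X_0\le3\sup_n\EE|X_n|$, and so does the negative of a supermartingale. For martingales and nonnegative supermartingales, $\norm X_*=\sup_n\EE|X_n|$. For nonnegative submartingales, $\EE X_0+\sum_i\EE D_i^+=\sup_n\EE X_n$.
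\end{proof}

\subsection{Almost supermartingales}

Error terms do not affect the constant. Moreover they need only be summable in mean, whereas \cite[Theorem 7.10]{NP} assumes a pointwise bound on their sum.

\begin{corollary}
Let $X\ge0$ be adapted and integrable with $\EE[X_{n+1}\mid\mathcal F_n]\le X_n+E_n$, where $E_n\ge0$. If $\EE X_0+\sum_n\EE E_n<K$, then $\mathcal N_X(\lambda,\varepsilon)\le\lceil\pi(K/\lambda\varepsilon)^2\rceil$.
\end{corollary}

\begin{proof}
We have $D_n^+\le E_n$, so Theorem \ref{thm:main} applies.
\end{proof}

\section{Optimality}\label{sec:opt}

All of our examples are built from the same piece. A \emph{block} is a simple symmetric random walk with steps $\pm\varepsilon/m$, run for $L$ steps and frozen as soon as its oscillation reaches $\varepsilon$. Let $\theta$ be the probability that this happens, and let $\zeta$ be the total displacement. A block is a martingale that stays within $\varepsilon$ of its starting point, and $\zeta$ is symmetric.

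Suppose for a moment that $L=\infty$, and measure distance in steps. The walk ends at $j\in[1;m]$ exactly when it hits $j-m$ before $j$, and then hits $j$ before $j-m-1$. This has probability $\frac jm\cdot\frac1{m+1}$. Hence, letting $L\to\infty$ and then $m\to\infty$, we have $\theta\to1$ and $\zeta\to\varepsilon\xi$ in distribution. We call blocks \emph{fine} when they are taken sufficiently far along this limit.

\subsection{Martingales}

\begin{proposition}\label{prop:example}
Let $1\le p\le2$ and $\lambda\varepsilon^p\,\EE|S_N|^p<K^p$. Then there are $L\in\NN$ and a martingale $X$ with $\sup_n\norm{X_n}_p<K$ and
\[
\PP\big(\forall k<N\ \osc_{[kL;(k+1)L]}X\ge\varepsilon\big)=\lambda .
\]
\end{proposition}

\begin{proof}
Use fine blocks, so that $\lambda\theta^{-N}\le1$. Start at $0$. With probability $\lambda\theta^{-N}$, run $N$ independent blocks in succession and then stop. Otherwise remain at $0$. The displayed event has probability $\lambda$, and
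\[
\sup_n\EE|X_n|^p=\lambda\theta^{-N}\,\EE|\zeta_1+\ldots+\zeta_N|^p .
\]
The right side tends to $\lambda\varepsilon^p\,\EE|S_N|^p$ as the blocks become finer.
\end{proof}

On the displayed event we have $J_\varepsilon\seq{X_n}\ge N$, so this completes the proof of Theorem \ref{thm:fluc}.

\begin{lemma}\label{lem:even}
For even $N$ and $1\le p\le2$, we have $\EE|S_N|^p\le\gamma_p(N+\frac12)^{p/2}$.
\end{lemma}

\begin{proof}
This is clear for $p=2$, so let $\alpha:=p/2<1$. Since $N$ is even, $\chi^N\ge(1-s^2/4)_+^N$. Using \eqref{eq:fourier} and substituting $v=s^2/4$, we get
\[
\frac{\EE|S_N|^p}{\gamma_p}\le\frac{\int_0^\infty(1-(1-v)_+^N)\,v^{-1-\alpha}\,dv}{\int_0^\infty(1-e^{-v})\,v^{-1-\alpha}\,dv}=\frac{\Gamma(N+1)}{\Gamma(N+1-\alpha)},
\]
where both integrals are evaluated by parts. By log-convexity of $\Gamma$, the last ratio is at most $(N+1-\alpha)^\alpha\le(N+\frac12)^\alpha$.
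\end{proof}

\begin{proof}[Proof of optimality in Theorem \ref{thm:main}, and in Theorem \ref{thm:Lp} for $p\le2$]
Let $y:=c_pK^2\lambda^{-2/p}\varepsilon^{-2}$, and let $N$ be the largest even integer below $y-\frac12$. Then $N\ge y-\frac52$, and so $N\ge\lceil y\rceil-3$. There is nothing to prove if $N\le0$. Otherwise, Lemma \ref{lem:even} and Proposition \ref{prop:example} give a martingale with $\sup_n\norm{X_n}_p<K$ and $\mathcal N_X(\lambda,\varepsilon)\ge N$.

Now choose $g$ with $\tilde g(n)=L\lceil n/L\rceil+L$. Then $\tilde g^{(i)}(0)=iL$, and for every $n\le(N-1)L$ the interval $[n;\tilde g(n)]$ contains an unstable interval. So \eqref{eq:meta} fails for every exponent below $N$.
\end{proof}

\begin{remark}
Theorem \ref{thm:fluc} and Proposition \ref{prop:example} also give the least learnable rate of \emph{pointwise} convergence, in the sense of \cite{NP}, for the class of martingales with $\sup_n\norm{X_n}_p<K$ and $p\le2$. It is the number of $N\ge1$ with $\lambda\varepsilon^p\,\EE|S_N|^p<K^p$. In particular, the optimal pointwise and uniform rates differ by at most three.
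\end{remark}

\subsection{Nonnegative and bounded martingales}

\begin{proposition}\label{prop:restart}
Fix $K$. As $\lambda,\varepsilon\to0$, there are
\begin{enumerate}[(i)]
\item nonnegative martingales with constant $X_0<K$ and $\mathcal N_X(\lambda,\varepsilon)\ge(\pi-o(1))(K/\lambda\varepsilon)^2$;
\item martingales with $\sup_n\norm{X_n}_\infty<K$ and $\mathcal N_X(\lambda,\varepsilon)\ge(2-o(1))K^2/\lambda\varepsilon^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be an interval and $x_0\in G$. Define a chain by $Y_0:=x_0$, and $Y_j:=Y_{j-1}+\zeta_j$ if this lies in $G$. Otherwise put $Y_j:=x_0$ and call $j$ a \emph{restart}. Let $r_0:=1$, let $r_j$ be the probability that $j$ is a restart, and let $R$ be the number of restarts in $[1;N]$. Suppose that
\begin{equation}\label{eq:mass}
\lambda(1+\EE R)\le\theta .
\end{equation}
Then we can choose an independent random index $\tau$ with $\PP(\tau=j)=\lambda r_j/\theta$ for $j<N$, and $\tau=\infty$ otherwise. Let $X$ wait at $x_0$ until time $\tau L$, and then run independent blocks. It stops when a block ends outside $G$, or at time $NL$. This defines a martingale.

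Let $u_i$ be the probability that $i$ consecutive blocks started from $x_0$ all end in $G$. Decomposing according to the last time at which the chain started afresh, we get $\sum_{j\le k}r_ju_{k-j}=1$. So for each $k<N$, the process $X$ runs a block during $[kL;(k+1)L]$ with probability $\lambda/\theta$, and this interval is unstable. Thus $\mathcal N_X(\lambda,\varepsilon)\ge N$. It remains to check \eqref{eq:mass}. We put $K':=K-\varepsilon$ and assume $K'>\varepsilon$.

For (i), take $x_0:=K'$ and $G:=[\varepsilon,\infty)$, so that $X\ge0$. Each restart raises the chain by more than $K'-\varepsilon$. If the last restart is at $j$, then the total of these raises is $-(\zeta_1+\ldots+\zeta_j)$. By L\'evy's reflection inequality,
\[
(K'-\varepsilon)\,\EE R\le\EE\max_{0\le j\le N}\big(-\zeta_1-\ldots-\zeta_j\big)\le\EE|\zeta_1+\ldots+\zeta_N| .
\]
So \eqref{eq:mass} holds for fine blocks once $\lambda\varepsilon\,\EE|S_N|<(1-\lambda)(K-2\varepsilon)$. By Lemma \ref{lem:even}, this allows $N=(\pi-o(1))(K/\lambda\varepsilon)^2$.

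For (ii), take $x_0:=0$ and $G:=[-K'+\varepsilon,K'-\varepsilon]$, so that $|X_n|\le K'$. Each step of the walk adds $\EE\zeta^2$ to the expected square, and each restart removes more than $(K'-\varepsilon)^2$ from the square. Hence $(K'-\varepsilon)^2\,\EE R\le N\,\EE\zeta^2$. So \eqref{eq:mass} holds for fine blocks once $\lambda N\varepsilon^2<2(1-\lambda)(K-2\varepsilon)^2$.
\end{proof}

Part (i) shows that $\pi$ is the best constant for nonnegative sub-, super- and almost-supermartingales. Part (ii) completes the proof of Theorem \ref{thm:Lp}.

\begin{corollary}\label{cor:two}
The best constant in Theorem \ref{thm:NP} for the class of all sub- and supermartingales lies in $[2\pi,9\pi]$.
\end{corollary}

\begin{proof}
The upper bound is Corollary \ref{cor:nine}. For the lower bound, run the martingale of Proposition \ref{prop:restart}(i) until time $NL$. Then jump down to $-K'$ and run the negative of an independent copy. The result is a supermartingale with $\EE|X_n|=K'<K$ for all $n$, and it has $2N$ successive unstable intervals. By \cite[Lemma 3.5]{NP}, if \eqref{eq:meta} holds for every $g$ then $\mathcal N_X(\lambda,\varepsilon)\le e$. Letting $\lambda,\varepsilon\to0$ gives $c\ge2\pi$.
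\end{proof}

\subsection{Summary}

The table lists the rates we have obtained, with ceilings omitted.

\begin{center}\small
\begin{tabular}{l|c|l}
\hline
stochastic process&rate&sharpness\\\hline
martingale, or any $X$ with $\norm X_*<K$&$\pi K^2/\lambda^2\varepsilon^2$&within three\\
nonnegative sub- or supermartingale&$\pi K^2/\lambda^2\varepsilon^2$&best constant\\
nonnegative almost-supermartingale&$\pi K^2/\lambda^2\varepsilon^2$&best constant\\
$L_p$-martingale, $1\le p\le2$&$c_pK^2/\lambda^{2/p}\varepsilon^2$&within three\\
$L_p$-martingale, $2<p\le\infty$&$2K^2/\lambda\varepsilon^2$&best constant\\
sub- or supermartingale, $\sup_n\EE|X_n|<K$&$9\pi K^2/\lambda^2\varepsilon^2$&within a factor $9/2$\\\hline
\end{tabular}
\end{center}

\section{Future work and open questions}\label{sec:future}

\begin{enumerate}
\item What is the constant in Corollary \ref{cor:two}? The quantity $\EE|X_n|$ need not be monotone for a signed supermartingale, so the hypothesis constrains the process at every time. A proof along our lines would need test functions that reflect all of these constraints.
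\item Do Theorems \ref{thm:main} and \ref{thm:fluc} hold with the same constants for martingales in a Hilbert space? Lemma \ref{lem:one} relies on the order of the real line.
\item What is the best constant in the corresponding finitary form of the pointwise ergodic theorem \cite[Theorem 7.9]{NP}?
\end{enumerate}

\end{document}
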